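\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\prel}{\rightarrow}
\newcommand{\mrel}{\lhd}
\newcommand{\conc}{\parallel}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EMSOt}{\mathrm{EMSO}^2[{\prel},{\mrel},{\le}]}
\newcommand{\Msg}{\mathit{Msg}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dia}[1]{\langle{#1}\rangle}
\newcommand{\lst}{\mathsf{last}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\from}{\mathsf{from}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}

\title{A Short Translation of Two-Variable Logic\\
into Communicating Finite-State Machines}
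\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollig, Fortin, and Gastin proved that communicating finite-state machines
define the same languages as existential MSO logic with two first-order
variables and the causal order. We give a shorter, self-contained proof with the
same doubly exponential bound. Its main step reduces the existence of parallel
events to the absence of fixed points, which a $3$-colouring certifies.
\end{abstract}

\section{Introduction}

A theorem that matches a class of automata with a logic tells us which
specifications can be implemented with finite control. The prototype is the
equivalence of finite automata and monadic second-order (MSO) logic on words
\cite{Buchi,Elgot,Trakh}. It is proved by induction on formulas, with
complementation of automata taking care of negation. The same scheme works for
asynchronous automata over Mazurkiewicz traces \cite{Zielonka,Thomas}. For models
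that cannot be complemented, one looks instead for an existential fragment and a
direct construction. Data automata, which correspond to existential MSO logic
with two first-order variables, are an example \cite{Data}.

\emph{Communicating finite-state machines} (CFMs) \cite{BZ} belong to this second
group. They consist of finitely many processes linked by FIFO channels, and their
behaviours are partial orders called message sequence charts (MSCs). Under
channel bounds, CFMs capture all of MSO logic \cite{HMNST,GKM}. Without such
bounds they are not closed under complement, and Bollig and Leucker characterized
them by existential MSO logic over process and message edges \cite{BL}. Bollig,
Fortin, and Gastin \cite{BFG} then showed that the causal order $\le$ may be added
if only two first-order variables are used, at a doubly exponential cost in the
number of states.

The difficulty in their theorem is to verify that every marked event is
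\emph{parallel} to some event from a given set. The proof in \cite{BFG} covers the
marked events by two families of separated intervals. It pairs the intervals with
witnesses by a token protocol, checks their left ends by colouring the intervals,
and checks their right ends by a mirror automaton. The same authors later
developed two more general methods. Their gossip protocol \cite{Gossip} determines,
at each event, which of two paths carries the more recent information. Their
translation of full first-order logic \cite{Wise,JCSS} passes through a star-free
propositional dynamic logic (PDL) with a loop operator. That result subsumes the
expressive equivalence of \cite{BFG}, though the general translation is
necessarily non-elementary.

In this paper, we give a proof of the two-variable theorem that
\begin{itemize}
\item \emph{retains} the whole statement, including effectiveness and the bound on
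the number of states, and
\item \emph{needs} no interval families, no pairing of events with witnesses, no
comparison of paths, and no test for the presence of a fixed point.
\end{itemize}

The idea is as follows. Let $B$ be a set of events on one process, and let $e$ be
a \emph{maximal} marked event that is parallel to no event of $B$. Boundary cases
aside, $e$ lies between two consecutive events of $B$. Go back from $e$ to the
first of them, step forward to the second, and go back to the latest marked event
on the process of $e$. By maximality, this round trip ends at $e$. There are only
boundedly many routes for such a trip, and each defines a partial map along which
a CFM can transport colours. So the CFM only has to check that these maps have
\emph{no} fixed point, for which it guesses a proper $3$-colouring of each map.

Several ingredients are borrowed. The classification of pairs of events, the
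latest predecessor along a sequence of processes, and the path argument of
Section~\ref{sec:zero} are from \cite{BFG}. Fixed points of composed backward and
forward moves, and the use of colourings to detect them, appear in
\cite{Gossip,Wise}, which are the closest to our approach. Those constructions
compute the exact set of fixed points, as one step of a larger argument. Our
contribution is Lemma~\ref{lem:fix}, which shows that the easy, negative half of
such a test already settles the two-variable case. Its maximality argument is in
the spirit of Tarski's fixed-point theorem \cite{Tarski}. Guessing the values of
subformulas is standard, both for two-variable logic \cite{GO,EVW} and for CFMs
\cite{BKM}. We prove everything that we use.

\paragraph{Outline.}
Section~\ref{sec:prel} fixes the definitions and states the equivalence.
Section~\ref{sec:main} reduces the translation of formulas to a single operation
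on sets of events. That operation is treated in Section~\ref{sec:par}, and
Section~\ref{sec:concl} contains closing remarks.

\section{Preliminaries}\label{sec:prel}

Throughout, $P$ is a nonempty finite set of \emph{processes} and $\Sigma$ is a
finite alphabet. Constants hidden in $\Oh$-notation are absolute. For a partial
map $h$, the set $h^{-1}(X)$ consists of all $e$ such that $h(e)$ is defined and
belongs to $X$.

\subsection{Communicating Finite-State Machines}

The model is that of \cite{BFG}.

\begin{definition}
A \emph{CFM} $\A$ is given by a finite set $\Msg$ of messages, a finite transition
system $(S_p,\iota_p,\Delta_p)$ with initial state $\iota_p$ for each $p\in P$,
and a set $\Acc\subseteq\prod_{p\in P}S_p$. Each transition in $\Delta_p$ carries
an \emph{internal} action $a$, a \emph{send} action $(a,!,m,q)$, or a
\emph{receive} action $(a,?,m,q)$, where $a\in\Sigma$, $m\in\Msg$, and
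$q\in P\setminus\{p\}$.
\end{definition}

\begin{definition}
An \emph{MSC} $M$ has a nonempty finite set $E=\biguplus_{p\in P}E_p$ of
\emph{events}, each labelled by a letter of $\Sigma$, and two kinds of edges. The
\emph{process edges} $\prel$ form the successor relation of a linear order on each
$E_p$. The \emph{message edges} $\mrel$ join events of different processes. They
are subject to three conditions:
\begin{itemize}
\item no event is incident with two message edges;
\item the graph $(E,{\prel}\cup{\mrel})$ has no cycle;
\item (FIFO) if $e\mrel f$ and $e'\mrel f'$ with $e,e'\in E_p$ and $f,f'\in E_q$,
then $e\prel^*e'$ iff $f\prel^*f'$.
\end{itemize}
\end{definition}

A \emph{path} is a directed path in this graph, and $e\le f$ means that some path
leads from $e$ to $f$. By acyclicity, $\le$ is a partial order that coincides with
$\prel^*$ on each process. Incomparable events are called \emph{parallel}, written
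$e\conc f$.

A \emph{run} of $\A$ on $M$ assigns to each $e\in E_p$ a transition from $\Delta_p$
whose letter is the label of $e$. Along each process $p$, these transitions must
form a walk starting in $\iota_p$. Events without a message edge get internal
actions. If $e\mrel f$ with $e\in E_p$ and $f\in E_q$, then the actions at $e$ and
$f$ must have the form $(a,!,m,q)$ and $(b,?,m,p)$, with the same $m$. The run
\emph{accepts} if the tuple of end states of the walks is in $\Acc$, where an empty
walk ends in $\iota_p$. We write $L(\A)$ for the set of MSCs with an accepting run.

\subsection{MSO and Two-Variable Logic}

A formula of $\EMSOt$ has the form $\exists X_1\ldots\exists X_n.\psi$, where the
$X_i$ range over sets of events and $\psi$ is generated by
\[
\psi::= p(z)\mid a(z)\mid z\in X_i\mid z=z'\mid z\prel z'\mid z\mrel z'\mid
z\le z'\mid \psi\vee\psi\mid\neg\psi\mid\exists z.\psi
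\]
with $z,z'\in\{x,y\}$. Here $p(z)$ says that $z\in E_p$, and $a(z)$ says that $z$
has label $a$. For a sentence $\varphi$, we denote its length by $|\varphi|$ and
the set of MSCs satisfying it by $L(\varphi)$.

\begin{example}
The sentence
$\forall x.\bigl(a(x)\Rightarrow\exists y.(b(y)\wedge\neg(x\le y)\wedge\neg(y\le x))\bigr)$
asks for a parallel $b$-event for every $a$-event. It already contains the main
difficulty, since a CFM has to certify that certain paths do \emph{not} exist.
\end{example}

\begin{theorem}[\cite{BFG}]\label{thm:equ}
A set of MSCs is the language of a CFM iff it is defined by a sentence of
$\EMSOt$. Both translations are effective.
\end{theorem}

To describe a CFM by a sentence, quantify one set for each transition and state
that these sets encode a run. Each requirement on a run concerns one event or one
edge, and being first on a process, last on a process, or without a message edge
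is expressible with the other variable. Acceptance is a disjunction over
$(s_p)_{p\in P}\in\Acc$ saying that, for each $p$, the last transition of $p$
enters $s_p$, or $E_p=\emptyset$ and $s_p=\iota_p$. Two variables suffice for all
of this.

\section{From Two-Variable Logic to CFMs}\label{sec:main}

We prove the other direction in the following quantitative form.

\begin{theorem}[\cite{BFG}]\label{thm:main}
Given a sentence $\varphi$ of $\EMSOt$, one can compute a CFM that has language
$L(\varphi)$ and in which each process has
$2^{2^{\Oh(|\varphi|+|P|\log|P|)}}$ states.
\end{theorem}

The doubly exponential dependence on $|\varphi|$ cannot be avoided \cite{BFG}. In
the proof, we build only one automaton, in Lemma~\ref{lem:cfm}. After that, we
work with sets of events.

\paragraph{Set formulas.}
For a relation $R\subseteq E\times E$ and $X\subseteq E$, let
\[
\dia{R}X=\{e\in E\mid e\mathrel{R}f\text{ for some }f\in X\}.
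\]
\emph{Terms} denote sets of events and are generated by
\[
t::=X\mid p\mid a\mid t\cup t\mid\overline{t}\mid\dia{R}t
\qquad\text{with }R\in\{{\prel},{\mrel},{\prel^{-1}},{\mrel^{-1}}\}.
\]
Here $X$ is a set variable, $p$ denotes $E_p$, $a$ denotes the set of $a$-labelled
events, and the bar is complement. A \emph{set formula} has the form
$\exists X_1\ldots\exists X_n.\Phi$, where $\Phi$ is a Boolean combination of
conditions $|t|\ge1$ and $|t|\ge2$. Its \emph{size} is its number of symbols. We
use $\cap$, $\setminus$, $\emptyset$, $E$, $t\subseteq t'$, $t=t'$, and $|t|\le1$
as abbreviations. A conjunction of set formulas is again a set formula, once the
bound variables are renamed and quantified in front.

\begin{lemma}\label{lem:cfm}
From a set formula of size $s$ without free variables, one can compute an
equivalent CFM with $2^{\Oh(s)}$ states per process.
\end{lemma}

\begin{proof}
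Let the formula be $\exists X_1\ldots\exists X_n.\Phi$, and let $T$ be the set of
subterms of $\Phi$. At each event $e$, the CFM guesses a set $\kappa(e)\subseteq T$.
It keeps this set in its state until the next event and, if $e$ sends a message,
uses it as the message. For the terms in $T$, it checks that
\begin{itemize}
\item $\kappa(e)$ contains $p$ iff $e\in E_p$, contains $a$ iff $e$ has label $a$,
contains $t\cup t'$ iff it contains $t$ or $t'$, and contains $\overline t$ iff it
does not contain $t$;
\item $\kappa(e)$ contains $\dia{R}t$ iff there is $f$ with $e\mathrel{R}f$ and
$t\in\kappa(f)$.
\end{itemize}
In the second item, there is at most one $f$ with $e\mathrel{R}f$. If it exists,
the check is made at the later of $e$ and $f$, where both guesses are available.
If it does not, then $\dia{R}t\notin\kappa(e)$ is enforced by the transition at
$e$ or, for $R={\prel}$, by $\Acc$.

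By induction on terms, the guesses that pass are exactly those of the form
$\kappa(e)=\{t\in T\mid e\text{ belongs to the value of }t\}$, for some
interpretation of the variables. Each process also counts up to $2$, for every
$t\in T$, its events $e$ with $t\in\kappa(e)$. The condition $\Acc$ adds up these
counters and evaluates $\Phi$. Including a separate initial state, a process needs
at most $1+2^s\cdot3^s$ states.
\end{proof}

\paragraph{Operations.}
An \emph{operation} $F$ assigns a set $F(X_1,\ldots,X_k)\subseteq E$ to every MSC
and every $k$-tuple of sets of its events. It has \emph{cost} $c$ if the statement
$Y=F(X_1,\ldots,X_k)$ is expressed by a set formula of size at most $c$.

We may use such an operation inside terms, at the price of $\Oh(c)$ extra symbols
per occurrence. To eliminate an occurrence, name its arguments and its value by
fresh, existentially quantified variables, and add their defining formulas as
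conjuncts. The values of the new variables are uniquely determined, so this is
correct under negations too. In particular, costs add up under composition, up to
a constant factor. All set formulas below are given explicitly, which makes the
construction effective.

\paragraph{Types.}
Let ${\ll}={<}\setminus({\prel}\cup{\mrel})$. Any two events are related by
exactly one member of
\[
\Omega=\{{=},\ {\prel},\ {\mrel},\ {\ll},\ {\prel^{-1}},\ {\mrel^{-1}},\
{\ll^{-1}},\ {\conc}\}.
\]
The theorem follows quickly from the next lemma.

\begin{lemma}\label{lem:mod}
For all ${\bowtie}\in\Omega$ and $q\in P$, the operation
$X\mapsto\dia{\bowtie}(X\cap E_q)$ has cost $\Oh(|P|^{2|P|+1})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi=\exists X_1\ldots\exists X_n.\psi$ with $\psi$ first-order. For a
subformula $\theta$ of $\psi$, let $[\theta]$ be the set of events $e$ such that
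$\theta$ holds when both $x$ and $y$ are interpreted as $e$. We take a variable
$Z_\theta$ for each $\theta$ and write one equation for it. By induction on
$\theta$, these equations will have the unique solution $Z_\theta=[\theta]$.

For an atom $\theta$, the set $[\theta]$ is one of $p$, $a$, $X_i$, $E$, and
$\emptyset$. Disjunction and negation correspond to union and complement. Now let
$\theta=\exists y.\eta$; for $\exists x.\eta$, exchange $x$ and $y$. The formula
$\eta$ is a Boolean combination of atoms containing both $x$ and $y$, and of
subformulas $\theta_1,\ldots,\theta_k$ with at most one free first-order variable
each. The \emph{type} of an event $e\in E_p$ is the pair
$(p,\{i\mid e\in[\theta_i]\})$. The events of type $\tau=(p,I)$ are given by the
term
\[
t_\tau=p\cap\bigcap_{i\in I}Z_{\theta_i}\cap
\bigcap_{i\notin I}\overline{Z_{\theta_i}}\,.
\]
Suppose that $e$ has type $\tau$, that $f$ has type $\tau'$, and that
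$e\bowtie f$ with ${\bowtie}\in\Omega$. Then the value of $\eta$ at $x=e$, $y=f$
can be computed from $(\tau,{\bowtie},\tau')$. Indeed, the atoms containing both
variables are decided by $\bowtie$, and $\theta_i$ is decided by $\tau'$ if $y$ is
free in it and by $\tau$ otherwise. Let $W$ be the set of triples for which this
computation returns true. The equation for $\theta$ is
\[
Z_\theta=\bigcup_{(\tau,\bowtie,\tau')\in W}
\bigl(t_\tau\cap\dia{\bowtie}t_{\tau'}\bigr).
\]
Each $t_{\tau'}$ lies within one process, so Lemma~\ref{lem:mod} applies to it.

Take the conjunction of all equations and of $|Z_\psi|\ge1$, and quantify all set
variables existentially. As $E\ne\emptyset$, the result is equivalent to $\varphi$.
There are at most $|\varphi|$ equations, and $|W|\le8|P|^2\,4^{|\varphi|}$ in each
of them. We thus obtain a set formula of size
$2^{\Oh(|\varphi|+|P|\log|P|)}$, to which we apply Lemma~\ref{lem:cfm}.
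\end{proof}

It remains to prove Lemma~\ref{lem:mod}. For equality and the four edge relations,
the operation is a term. For the other three cases, we prepare some basic
operations. Given $A,B\subseteq E$, define partial maps on $E$ by
\[
\lst_A(e)=\max\{f\in A\mid f\prel^*e\},\qquad
\nxt_B(e)=\min\{f\in B\mid e\prel^+f\}.
\]
Both maps stay on the process of $e$, and they are undefined when the respective
set is empty.

\begin{lemma}\label{lem:rec}
The operations $\dia{<}X$, $\dia{>}X$, $\lst_A^{-1}(X)$, and $\nxt_B^{-1}(X)$, with
arguments $A$, $B$, and $X$, have constant cost.
\end{lemma}

\begin{proof}
In this order, the four sets are solutions of
\begin{align*}
Y&=\dia{\prel}(X\cup Y)\cup\dia{\mrel}(X\cup Y),\\
Y&=\dia{\prel^{-1}}(X\cup Y)\cup\dia{\mrel^{-1}}(X\cup Y),\\
Y&=(A\cap X)\cup\bigl((\dia{\prel^{-1}}Y)\setminus A\bigr),\\
Y&=\dia{\prel}\bigl((B\cap X)\cup(Y\setminus B)\bigr).
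\end{align*}
Each equation determines whether $e\in Y$ from the values of $Y$ at strictly later
events only, or at strictly earlier events only. Since $E$ is finite, the solution
is unique.
\end{proof}

Consequently, $\dia{\le}X$, $\dia{\ge}X$, and the sets
$\Min(X)=X\setminus\dia{>}X$ and $\Max(X)=X\setminus\dia{<}X$ of minimal and
maximal elements have constant cost, too.

\begin{lemma}\label{lem:far}
For ${\bowtie}\in\{{\ll},{\ll^{-1}}\}$ and $q\in P$, the operation
$X\mapsto\dia{\bowtie}(X\cap E_q)$ has constant cost.
\end{lemma}

\begin{proof}
Put $B=X\cap E_q$, $B_1=\Min(B)$, and $B_2=\Min(B\setminus B_1)$. Thus $B_1$ and
$B_2$ hold the first and the second event of $B$, if these exist. An event $e$ has
at most one direct predecessor on $q$, because its $\prel$-predecessor and its
$\mrel$-predecessor lie on different processes. So, if $f\ll e$ for some
$f\in B\setminus(B_1\cup B_2)$, then one of the first two events of $B$ is also
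$\ll e$. As $|B_i|\le1$, we get
\[
\dia{\ll^{-1}}B=\bigcup_{i=1,2}\Bigl(\dia{>}B_i\setminus
\bigl(\dia{\prel^{-1}}B_i\cup\dia{\mrel^{-1}}B_i\bigr)\Bigr).
\]
For $\ll$, reverse all relations and use $\Max$ in place of $\Min$.
\end{proof}

\section{Sets of Parallel Events}\label{sec:par}

The following is the last case of Lemma~\ref{lem:mod}.

\begin{lemma}\label{lem:par}
For $q\in P$, the operation $X\mapsto\dia{\conc}(X\cap E_q)$ has cost
$\Oh(|P|^{2|P|+1})$.
\end{lemma}

Fix $q$ and write $B=X\cap E_q$. We express $A=\dia{\conc}B$ as a conjunction
$\Phi_0\wedge\Phi_1$, where $\Phi_0$ says $\dia{\conc}B\subseteq A$ and $\Phi_1$
says $A\subseteq\dia{\conc}B$.

\subsection{Construction of $\Phi_0$}\label{sec:zero}

Call a set of pairwise comparable events a \emph{chain}. Both $B$ and
$E_p\setminus A$ are chains. Hence $\dia{\conc}B\subseteq A$ holds iff
$(E_p\setminus A)\cup B$ is a chain for every $p\in P$. As in \cite{BFG}, this is
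checked by guessing a path.

\begin{lemma}\label{lem:chain}
A set $K\subseteq E$ is a chain iff there are disjoint sets $U,V\subseteq E$ with
\[
K\subseteq U\cup V\quad\text{and}\quad
\bigl|(U\cup V)\setminus(\dia{\prel^{-1}}U\cup\dia{\mrel^{-1}}V)\bigr|\le1.
\]
\end{lemma}

\begin{proof}
A chain lies on a path. Let $V$ consist of the events that this path leaves by a
message edge, and let $U$ consist of its other events. Every event of the path
except the first is then in $\dia{\prel^{-1}}U\cup\dia{\mrel^{-1}}V$.

Conversely, let the partial map $s$ send each event of $U$ to its
$\prel$-successor and each event of $V$ to its $\mrel$-successor. At most one event
$e_0\in U\cup V$ has no preimage under $s$. By finiteness and acyclicity,
repeatedly taking preimages leads from any event of $U\cup V$ to $e_0$. So
$U\cup V$ is contained in the chain $\{e_0,s(e_0),s(s(e_0)),\ldots\}$.
\end{proof}

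One copy of this condition for each process gives $\Phi_0$, of size $\Oh(|P|)$.

\subsection{Construction of $\Phi_1$}

We first need a bounded supply of ways to move into the past. For $r\in P$, let
$R_r=\dia{\mrel^{-1}}E_r$ be the set of events that receive a message from $r$.
Let $\from_r(e)$ be the event that sent the message received at $\lst_{R_r}(e)$, if
the latter is defined. For words over $P$, define partial maps by
\[
\back_\varepsilon=\mathrm{id},\qquad\back_{\pi r}=\back_\pi\circ\from_r .
\]
Whenever it is defined, $\back_\pi(e)\le e$. Let $\Pi$ be the set of words over $P$
of length less than $|P|$, so that $|\Pi|\le|P|^{|P|}$.

\begin{lemma}\label{lem:back}
If $f\le e$, then $f\prel^*\back_\pi(e)$ for some $\pi\in\Pi$.
\end{lemma}

\begin{proof}
Take a path from $f$ to $e$ with the fewest message edges. It never returns to a
process that it has left, since the detour could be replaced by process edges. So
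the word $\pi$ that lists the sending processes of its message edges is in $\Pi$.

We show by induction on $|\pi|$ that, for any path from $f$ to $e$ with list $\pi$,
the event $\back_\pi(e)$ is defined and $f\prel^*\back_\pi(e)$. This is clear for
$\pi=\varepsilon$. If $\pi=\pi'r$, then the path ends with $g\mrel g'\prel^*e$,
where $g\in E_r$. We have $g'\prel^*\lst_{R_r}(e)$, and so $g\prel^*\from_r(e)$ by
FIFO. This gives a path from $f$ to $\from_r(e)$ with list $\pi'$, to which the
induction hypothesis applies.
\end{proof}

For $\pi,\sigma\in\Pi$, the round trip from the introduction is the partial map
\[
h_{\pi,\sigma}=\lst_A\circ\back_\sigma\circ\nxt_B\circ\back_\pi ,
\]
shown in Figure~\ref{fig:trip}. In the next lemma, a lower (upper) bound of $B$ is
an event that is $\le$ (respectively, $\ge$) every event of $B$. If $B$ is empty,
then every event is such a bound.

\begin{figure}[t]
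\centering
\begin{tikzpicture}[>=stealth,semithick,ev/.style={circle,fill,inner sep=1.4pt}]
\draw[gray] (0,1.6)--(10,1.6);
\draw[gray] (0,0)--(10,0);
\node at (-0.4,0) {$q$};
\node[ev,label=below:{$f$}] (f) at (0.7,0) {};
\node[ev,label=below:{$g$}] (g) at (2,0) {};
\node[ev,label=below:{$f'$}] (f2) at (9.2,0) {};
\node[ev,label=above:{$e$}] (e) at (3.4,1.6) {};
\node[ev,label=above:{$e'$}] (e2) at (5.2,1.6) {};
\node[ev,label=above:{$g'$}] (g2) at (7.8,1.6) {};
\draw[->,dashed] (e) -- node[left] {$\back_\pi$} (g);
\draw[->,dashed] (g) to[bend right=12] node[below] {$\nxt_B$} (f2);
\draw[->,dashed] (f2) -- node[right] {$\back_\sigma$} (g2);
\draw[->,dashed] (g2) to[bend right=25] node[above] {$\lst_A$} (e2);
\end{tikzpicture}
\caption{The four moves from $e$ to $e'=h_{\pi,\sigma}(e)$, with time running from
left to right. If $e$ is a maximal counterexample, then $e'=e$.}\label{fig:trip}
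\end{figure}

\begin{lemma}\label{lem:fix}
Let $A\subseteq E$ and $B\subseteq E_q$. Then $A\subseteq\dia{\conc}B$ iff both of
the following hold:
\begin{enumerate}
\item $A$ contains no lower bound and no upper bound of $B$.
\item None of the maps $h_{\pi,\sigma}$ with $\pi,\sigma\in\Pi$ has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an event \emph{bad} if it belongs to $A$ and is comparable with every event
of $B$. The inclusion $A\subseteq\dia{\conc}B$ says that there is no bad event.

A lower or upper bound of $B$ that lies in $A$ is bad. Suppose that
$h_{\pi,\sigma}(e)=e$, and put $g=\back_\pi(e)$ and $f'=\nxt_B(g)$. Then $e\in A$,
$g\in E_q$, and
\[
g\le e=\lst_A(\back_\sigma(f'))\le f'.
\]
Every event of $B$ is $\le g$ or $\ge f'$, so $e$ is bad. Hence, if there is no bad
event, both conditions hold.

Conversely, assume that Condition~1 holds and that bad events exist. Let $e$ be a
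\emph{maximal} bad event. It is comparable with all of $B$ but is not a bound of
$B$. So there are two consecutive events $f,f'$ of $B$ with $f\le e<f'$. By
Lemma~\ref{lem:back}, we find $\pi,\sigma\in\Pi$ such that $g=\back_\pi(e)$ and
$g'=\back_\sigma(f')$ satisfy
\[
f\prel^*g\le e\qquad\text{and}\qquad e\prel^*g'\le f'.
\]
Since $g\in E_q$ and $f\le g<f'$, we have $\nxt_B(g)=f'$. Since $e\in A$, the event
$e'=\lst_A(g')$ is defined and $e\le e'\le g'$. Thus $h_{\pi,\sigma}(e)=e'$. Now
$e'\in A$ and $f\le e'\le f'$, so $e'$ is bad as well. By maximality, $e'=e$, and
Condition~2 fails.
\end{proof}

The absence of fixed points is certified by a classical fact (cf.\ \cite{dBE}).

\begin{lemma}\label{lem:col}
A partial map $h$ on $E$ has no fixed point iff there are sets $C_1,C_2,C_3$ with
$C_1\cup C_2\cup C_3=E$ and $C_i\cap h^{-1}(C_i)=\emptyset$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
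A fixed point in $C_i$ would lie in $C_i\cap h^{-1}(C_i)$. If there is no fixed
point, the pairs $\{e,h(e)\}$ form a loopless graph in which any $n$ vertices span
at most $n$ edges. Every nonempty subgraph therefore has a vertex of degree at most
$2$. Remove such a vertex, properly $3$-colour the rest by induction, and give the
vertex a colour that its neighbours do not use. Let the $C_i$ be the colour
classes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:par}]
It remains to write the two conditions of Lemma~\ref{lem:fix} as a set formula
$\Phi_1$. As $B$ is a chain, Condition~1 is equivalent to
\[
(A=\emptyset\,\vee\,|B|\ge1)\ \wedge\
A\cap\bigl(\dia{\le}\Min(B)\cup\dia{\ge}\Max(B)\bigr)=\emptyset ,
\]
which has constant size. For Condition~2, note that
\begin{align*}
\from_r^{-1}(C)&=\lst_{R_r}^{-1}\bigl(\dia{\mrel^{-1}}C\bigr),\\
h_{\pi,\sigma}^{-1}(C)&=
\back_\pi^{-1}\bigl(\nxt_B^{-1}\bigl(\back_\sigma^{-1}(\lst_A^{-1}(C))\bigr)\bigr).
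\end{align*}
By Lemma~\ref{lem:rec}, the operation $(A,B,C)\mapsto h_{\pi,\sigma}^{-1}(C)$ is
thus composed of $\Oh(|P|)$ operations of constant cost. Lemma~\ref{lem:col} then
gives a set formula of size $\Oh(|P|)$ saying that $h_{\pi,\sigma}$ has no fixed
point. We take the conjunction over all pairs $(\pi,\sigma)$, of which there are at
most $|P|^{2|P|}$. Altogether, $\Phi_0\wedge\Phi_1$ has size $\Oh(|P|^{2|P|+1})$.
\end{proof}

This establishes Lemma~\ref{lem:mod}, and with it Theorems~\ref{thm:main}
and~\ref{thm:equ}.

\section{Conclusion}\label{sec:concl}

The two-variable theorem rests on one observation: if some marked event lacks a
parallel witness, then either a boundary condition fails or a maximal such event
is a fixed point of one of boundedly many maps. The FIFO property is used only
once, in Lemma~\ref{lem:back}, to bound the number of maps that are needed. That
number accounts for the term $|P|\log|P|$ in Theorem~\ref{thm:main}.

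Like the theorem itself, the proof concerns finite MSCs and two variables. It does
not replace the gossip protocol of \cite{Gossip} or the translation of full
first-order logic in \cite{Wise,JCSS}. It would be interesting to know how far
those constructions can be shortened by testing only for the absence of fixed
points.

\end{document}
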